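# One Altruist Makes Best Responses Exponentially Slow in Matroid Congestion Games

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper studies how long best-response dynamics take in congestion games with altruists and linear delays. Such games have a potential. If the strategy spaces are matroids, a Nash equilibrium can be computed efficiently, and a purely selfish population reaches one after polynomially many best responses. Hoefer and Skopalik asked whether fast convergence survives altruism. We show that it fails with a single altruist, for every order of play. There are games on partition matroids with four egoists and one agent of arbitrarily small positive altruism in which every best-response sequence from a given state to an equilibrium is exponentially long. Finding an equilibrium that best responses can reach is PSPACE-hard. Hence polynomial convergence is guaranteed exactly when the population is confined to one altruism level.

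In singleton games some order of play always converges quickly. We prove that a random order can nevertheless take exponential time with overwhelming probability, and that its outcome is PSPACE-hard to predict.

## 1 Introduction

A Nash equilibrium is a convincing prediction only if the agents can reach it in reasonable time. For selfish agents in congestion games this issue is well understood. Rosenthal's potential [10] guarantees convergence, but computing an equilibrium is PLS-complete, and all improvement sequences from a state can be exponentially long [4, 11]. Singleton games behave much better [6]. Ackermann, Röglin and Vöcking [2] identified the reason: all best-response sequences are polynomially bounded if the strategies of each agent are the bases of a matroid, and no weaker condition on individual strategy spaces suffices.

Hoefer and Skopalik [5] considered agents who minimize a convex combination of their own delay and the social cost. They proved that linear delays yield a potential for every population, and they left open whether matroid games still converge in polynomial time.

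There are good reasons to expect that they do. Up to scaling, the games differ from regular ones only by player-specific additive constants, a class studied by Mavronicolas et al. [7]. Even with arbitrary non-decreasing player-specific delays, equilibria of matroid games can be computed in polynomial time, and a short sequence of *better* responses leads to one from every state [3]. In singleton games Milchtaich [8] obtained short sequences of *best* responses. In particular, PLS-hardness, the usual source of lower bounds that hold for all orders of play [9, 11], is not available.

The closest earlier work is by Ackermann and Röglin [1]. They conjectured that random best responses need superpolynomial time in player-specific singleton games, a class in which the dynamics can cycle, and they supported this by simulations. They describe the dynamics by moving overload and underload tokens and observe that tokens can multiply. Our signals are tokens of this kind, and our wires follow their games on circles. The new difficulties are to multiply tokens against every schedule, and to sustain the process in a game with a potential.

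After fixing the model in Section 2, we introduce a simple class of programs and some basic gadgets in Section 3. Section 4 contains the main result. Five agents on partition matroids, only one of them altruistic, execute any such program *regardless of the order in which they move*. This gives a lower bound of $2^{\Omega(m)}$ best responses for $m$ resources, as well as PSPACE-hardness, and answers the question of [5] in the negative. In Section 5 we run the same programs in singleton games under a random order. This shows that the slow convergence conjectured in [1] occurs even in potential games with linear delays and two types of agents.

## 2 Model and Initial Results

We use the model of [5]. There are $n$ agents and a set $E$ of $m$ resources. In a state $S$, agent $i$ plays a strategy $S_i\subseteq E$, and $n_e$ agents use resource $e$. Delays are *linear*, $d_e(x)=a_ex+b_e$ with $a_e,b_e\ge0$. Agent $i$ has an *altruism level* $\beta_i\in[0,1]$ and minimizes
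$$(1-\beta_i)\sum_{e\in S_i}d_e(n_e)+\beta_i\sum_{e\in E}n_ed_e(n_e).$$
She is an *egoist* if $\beta_i=0$ and a *$\beta_i$-altruist* otherwise. She is *unhappy* if she can lower her cost. In each step of a *best-response sequence* an unhappy agent switches to an optimal strategy. In the *random* dynamics this agent is drawn uniformly from the unhappy agents.

Let $p_e=d_e(1)$. Joining $k$ other agents on $e$ raises the social cost by $d_e(k+1)+ka_e$. This gives the following description of the costs.

**Observation 1.** *Up to a term independent of her strategy, the cost of agent $i$ is the sum over $e\in S_i$ of the* prices
$$p_e+(1+\beta_i)\,a_e\,k_e,$$
*where $k_e$ is the number of other agents on $e$.*

Thus $\sum_e a_e\binom{n_e}{2}+\sum_i\sum_{e\in S_i}p_e/(1+\beta_i)$ is a weighted potential, and every best-response sequence is finite, as shown in [5]. If all levels agree, the prices define a regular congestion game.

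**Corollary 2** ([2]). *In matroid games with linear delays and a common altruism level, every best-response sequence has length polynomial in $n$ and $m$.*

Our strategy spaces are partition matroids. A *block* $(E',r)$ requires its owner to choose exactly $r$ resources from $E'$, and the blocks of one agent are disjoint. In a best response each of her blocks takes its $r$ cheapest resources. We speak of blocks as if they moved by themselves, keeping in mind that all blocks of one agent move at once. A block has rank $r=1$ unless stated otherwise.

We allow negative rational $p_e$ in the constructions, and we rely only on strict inequalities between prices. To obtain a proper game, scale so that all $p_e$, $a_e$ and $\beta_ia_e$ are multiples of $m+1$. Add the index of $e$ to $p_e$, which removes all ties and preserves strict inequalities. Finally, add a common constant to all $p_e$ so that $b_e\ge0$. This does not change any best response.

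## 3 Programs and Gadgets

A *program* has Boolean *flags* and an ordered list of *rules*. A rule consists of a *guard*, which is a set of one to three flags, and a list of instructions "set $x$" or "clear $x$". A guard *holds* if all its flags are set. We impose one restriction:

> (∗) A rule may clear $x$ only if all rules with $x$ in their guard come later in the order.

Initially only the flag $\mathit{start}$ is set, and exactly one guard holds. A rule is executed whenever its guard begins to hold. We only consider programs in whose run nothing but the last instruction of a rule makes a guard begin to hold, and it does so for at most one guard. The run is then a single sequence of instructions.

By (∗), between two executions of a rule an earlier rule is executed. So the $j$-th rule is executed at most $2^{j-1}$ times. Adding rules that are never executed, we may assume that each flag occurs in some guard.

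**Lemma 3.**

*(a) For every $r$ there is a program with $O(r)$ rules whose run has length at least $2^r$. Each of its rules has $O(1)$ instructions, and each flag occurs in $O(1)$ guards.*

*(b) It is PSPACE-hard to decide whether a given flag is set at the end of the run.*

*Proof.* (a) The first rule has guard $\{\mathit{start}\}$ and sets $\mathit{call}_r$. For $i=r,\dots,1$ we append four rules.

| Guard | First clear | Then set, in this order |
|---|---|---|
| $\mathit{call}_i$ | $\mathit{done}_{i-1},\ \mathit{call}_{i-1},\ \mathit{second}_i,\ \mathit{again}_i$ | $\mathit{first}_i,\ \mathit{call}_{i-1}$ |
| $\mathit{again}_i$ | $\mathit{done}_{i-1},\ \mathit{call}_{i-1},\ \mathit{first}_i$ | $\mathit{second}_i,\ \mathit{call}_{i-1}$ |
| $\mathit{done}_{i-1},\ \mathit{first}_i$ | | $\mathit{again}_i$ |
| $\mathit{done}_{i-1},\ \mathit{second}_i$ | | $\mathit{done}_i$ |

Last comes the *body*, which has guard $\{\mathit{call}_0\}$ and sets $\mathit{done}_0$. Condition (∗) holds. By induction on $i$, if $\mathit{call}_i$ becomes set while $\mathit{done}_i$ is clear, then the body is executed $2^i$ times and $\mathit{done}_i$ becomes set.

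(b) Let $C:\{0,1\}^s\to\{0,1\}^s$ be a circuit of fan-in at most two, let $x\in\{0,1\}^s$, and let $r$ be given in unary. Computing the first bit of the $2^{r+1}$-th iterate of $C$ on $x$ is PSPACE-hard, since $C$ can be the step function of a space-bounded machine. We may assume that the outputs are distinct gates that feed no other gate.

Take two copies of $C$ and identify the inputs of each with the outputs of the other. Let $X$ be the inputs of the first copy. Number the gates topologically, $1,\dots,G$ in the first copy and $G+1,\dots,2G$ in the second. Each gate $w$ has value flags $[w=0]$ and $[w=1]$. The first rule now begins by setting the value flags of $X$ according to $x$. The body is replaced by the following rules.

- Guard $\{\mathit{call}_0\}$: clear $\mathit{half}$, all flags $\mathit{turn}_j$, and all value flags outside $X$; set $\mathit{turn}_1$.
- Guard $\{\mathit{half}\}$: clear $\mathit{turn}_1,\dots,\mathit{turn}_G$ and the value flags of $X$; set $\mathit{turn}_{G+1}$.
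- For each gate $j$ and each assignment to its inputs, a rule guarded by $\mathit{turn}_j$ and the corresponding value flags. It sets the resulting value flag of $j$. Then it sets $\mathit{half}$ if $j=G$, $\mathit{done}_0$ if $j=2G$, and $\mathit{turn}_{j+1}$ otherwise.

Condition (∗) still holds. A value flag is set only while the turn flags of the gates that read it are clear, so the run is a single sequence. Each call of the body applies $C$ twice to $X$. ∎

We now describe the gadgets shared by both constructions. Fix a rational $\beta\in(0,1]$; all altruists will have this level. Let $\delta=\beta/10$ and $\varepsilon=\delta/50$. Every resource has a *type* and a *size*. Its price for an egoist is its size times the entry in Table 1, which determines $p_e$ and $a_e$.

| Type | Price with $k$ other users |
|---|---|
| plain port | $2k-1$ |
| outlet | $k+\delta$ |
| converter port | $(k-1)/3-\beta/6$ |
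| site | $2(k-1)+\delta/2$ |
| memory | $k$ |
| filter resource | $2k-3$ |

*Table 1: Prices of an egoist on resources of size 1.*

Memories have size 1, and all other sizes are positive powers of $\varepsilon$. We say that $f$ is *below* $e$ if its size is smaller. No resource will belong to more than five blocks, so all prices are at most 20 times the size in absolute value. The nonzero values in Table 1 have absolute value at least $\delta/2>20\varepsilon$, and so do the altruist's prices on a plain port of size 1. In these cases, the sign of a nonzero price of $e$ decides its comparison with any resource below $e$.

**Ports and links.** A *port* is a plain port or a converter port. It is shared by two blocks, its *writer* and its *reader*; ports at the end of a construction have no reader. A converter port has in addition one permanent user, and its reader is an egoist. A port is *active* if its writer is not on it. The reader's price is negative if the port is active and positive otherwise.

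A *link* from a port $e$ to a resource $f$ below $e$ is the block $\{e,f\}$. It chooses $e$ if $e$ is active, and $f$ otherwise. If $f$ is a port, the link therefore copies the status of $e$ to $f$, whatever the reader of $f$ does.

**Converters.** A *converter* is a block $\{g,f\}$ owned by an altruist, where $g$ is an outlet and $f$ is a converter port of the same size. In units of this size, its price for $f$ lies in $[\beta/6,5/6]$. Its price for $g$ is $\delta<\beta/6$ if no other block is on $g$, and at least 1 otherwise. So it makes $f$ active exactly when no other block is on $g$. This is the only use of altruism: it turns a signal carried by positive prices into one carried by a sign.

**Latches.** A *latch* consists of two egoistic blocks, the *setter* and the *resetter*, which share a memory. Each of them also contains some *inputs*, which are ports or sites, and a *fallback*, which is an outlet below its inputs. By Table 1, each of the two blocks chooses

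1. an input with negative price, if there is one;
2. otherwise the memory, if its partner is not there;
3. otherwise its fallback.

The latch is *clear* if the setter is on the memory and the resetter on its fallback. It is *set* in the opposite situation. No relation is required between the sizes of the setter's inputs and the resetter's fallback. Thus a latch can be set from arbitrarily small resources, but it can be cleared only from larger ones. This corresponds to (∗).

**Junctions.** A *junction* consists of a site $u$, two links $x,x'$ into $u$, and two egoistic blocks $q=\{u,g\}$ and $q'=\{u,g'\}$. Here $g,g'$ are outlets of the same size as $u$, each with a converter. The site may be an input of one latch block, the *visitor*. At rest, exactly $x$ and $x'$ are on $u$.

**Lemma 4.**

*(a) Suppose a junction starts at rest and $x,x'$ leave $u$ without returning. Then $q,q'$ each enter $u$ once and stay. The visitor can enter only after both links have left and before $q$ or $q'$ has entered. It leaves at its first turn after one of $q,q'$ has entered, and the other one cannot enter before that.*

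*(b) Suppose exactly $q,q'$ are on $u$, and $x,x'$ return and stay. Then $q,q'$ each leave once, and the visitor never enters.*

*Proof.* The prices of $q$ on $g$ lie strictly between those of $u$ for $k=1$ and $k=2$. So $q$, and likewise $q'$, chooses $u$ exactly if at most one other block is there. The visitor chooses $u$ only if no other block is there. In (a) the load of $u$ therefore never exceeds two, and in (b) it never drops below two. The claims follow. ∎

The two signals pass through a junction whether or not a visit takes place. A visit can therefore operate a latch without using up a signal. The task in both of the next sections is to make visits happen.

## 4 Matroid Congestion Games

**Theorem 5.** *Fix a rational $\beta\in(0,1]$. Consider congestion games with linear delays, partition matroids as strategy spaces, four egoists and one $\beta$-altruist.*

*(a) There is an infinite family of such games, with $m$ resources and $O(m)$-bit coefficients, and with initial states from which every best-response sequence to a Nash equilibrium has length $2^{\Omega(m)}$.*

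*(b) Given such a game and a state, it is PSPACE-complete to decide whether best responses can reach an equilibrium in which a given agent uses a given resource. Hardness holds even if all reachable equilibria agree on the answer.*

We simulate a program by sending bundles of signals through junctions. A hostile schedule can prevent the visit at any one junction. We therefore force many signals to arrive in the very same step, and we provide a junction for each order in which the egoists might move next.

**Rounds and wires.** The altruist is agent 0 and the egoists are $1,\dots,4$. Agent 4 is the permanent user of all converter ports, by blocks with a single element. These ports will only be read by agents 1 and 2.

A *schedule* is an infinite sequence of agents in which each appears infinitely often. At her turn an agent plays her best response, which may be to stay. Any best-response sequence that ends in an equilibrium extends to a schedule without further moves. We fix an arbitrary schedule.

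Let $F(t)$ be the first time by which the turns after time $t$ contain $1,2,3,4,0$ as a subsequence. The map $F$ is non-decreasing, and every agent has a turn in $(t,F(t)]$. We call $F^j(t)$ the time *$j$ rounds after* $t$. A set of times has *spread* at most $w$ if it lies in some interval $[t,F^w(t)]$.

A *segment* is a chain of five links through plain ports, owned by $1,2,3,4,0$ in this order. A *wire of length $D$* is a chain of $D$ segments. If the changes of its input are at least one round apart, a change at time $t$ reaches the output exactly at time $F^D(t)$.

Signals travel on $\ell=288$ parallel *lanes*. In an *activation wave* each lane changes once from inactive to active, and in a *deactivation wave* each lane changes back once. A gadget is *stable* if none of its blocks wants to move. It is *at rest* if it is stable and its lanes are inactive.

**Synchronization.** A *sorter* is a block of rank $\ell$ owned by agent 1. It reads $\ell$ input ports and writes $\ell$ plain ports $f_1,\dots,f_\ell$ below the inputs, of increasing sizes $s_1<\dots<s_\ell$. It takes all active inputs and fills up with the cheapest outputs.

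When a wave reaches a stable sorter with stable readers, $f_j$ changes exactly once, at the first turn of agent 1 after $j$ inputs have changed. Indeed, in an activation wave the outputs initially cost $-s_j$. They are dropped in the order $f_1,f_2,\dots$, and a dropped output only becomes more expensive. In a deactivation wave they initially cost $s_j$. They are taken in the same order, and a taken output only becomes cheaper.

A *sorting segment* is a sorter followed on each lane by links of agents $2,3,4,0$. It maps input times $t_1\le\dots\le t_\ell$ to the output times $F(t_1),\dots,F(t_\ell)$, in this order. We split the lanes into six *groups* of 48 consecutive lanes.

**Lemma 6.** *For every $w\ge1$ there is a gadget with $O(w)$ resources, the $w$-synchronizer, that passes on every wave and is stable $O(w)$ rounds after the last input change. If an activation wave enters with spread at most $w$, it leaves with spread at most 1, and all lanes of some group leave in the same step.*

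*Proof.* Concatenate $\ell w$ sorting segments, each followed by an extra segment on the first lane, and append one more sorting segment. Each of the first $\ell w$ parts replaces a minimum $t$ of the multiset of times by $F(t)$ and then applies $F$ to all times. These two operations commute because $F$ is monotone, and applying $F$ to all times preserves bounds on the spread. So we only need to analyze the first operation.

While $\max>F(\min)$, it leaves the maximum unchanged, and an element that has been selected $w$ times is at least the maximum. Thus $\max\le F(\min)$ after at most $\ell w$ operations. Further operations preserve this inequality.

The times $t_i$ entering the last sorting segment therefore lie in some interval $[t,F(t)]$. Consider the longest prefix of $1,2,3,4,0$ that is a subsequence of the turns in $(t_i,F(t)]$. Its length determines $F(t_i)$. This is clear for lengths below five, and length five gives $F(t_i)=F(t)$ by monotonicity. So the sorted output times take at most six values and increase strictly at most five times. One of the six groups contains no strict increase. ∎

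**Races.** Let $(i,j,k,l)$ be a permutation of the egoists. The *race* for this permutation consists of a junction and a latch, which is clear at rest.

- The links $x$ and $x'$ are owned by agents $0$ and $i$.
- The setter $v$ is owned by $j$. Its only input is the site $u$, and its fallback is $h$.
- The blocks $q$ and $q'$ are owned by $k$ and $l$.
- The resetter $v'$ is owned by $k$, and its fallback is $o$. Its only input $e$ is the end of a wire of length 10 that starts at the converter port of $g$.

The outlets $h$ and $o$ have converters. The converter ports of $g'$ and $o$ continue the two lanes. The converter port of $h$ is the *side port*. Its writer is absent at rest, and a period in which the writer is present is a *pulse*.

A *bank* follows a synchronizer. For each group it has 24 races, one per permutation, and each race takes two lanes of the group. On one of them the synchronizer's last link, which belongs to agent 0, serves as $x$. The final port of the other lane is read by $x'$.

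**Lemma 7.** *Suppose an activation wave leaves the synchronizer as in Lemma 6, first at time $t$, and meets a bank at rest. Then the bank passes on the wave and is stable by time $F^{19}(t)$. Each side port has at most one pulse, and some side port has one. Every pulse lies within $[t,F^{19}(t)]$ and contains $[F^5(t),F^{10}(t)]$.*

*A later deactivation wave is passed on without pulses. It returns the bank to rest $O(1)$ rounds after the last input change.*

*Proof.* Consider any race and apply Lemma 4(a). Both links have left $u$ by $F^2(t)$. One of $q,q'$ has entered by $F^3(t)$. From $F^4(t)$ on, $v$ is not on $u$, and by $F^5(t)$ both $q,q'$ have entered. As $q$ enters after time $t$, the port $e$ becomes active between $F^{10}(t)$ and $F^{16}(t)$.

If $v'$ moves to the memory, it stays there until $e$ is active. In any case it ends on $e$ and does not return to $o$. So both outgoing lanes are activated exactly once.

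The setter $v$ moves to $h$ only if it leaves $u$ while $v'$ is on the memory. This happens by $F^4(t)$ if at all. Then $v$ stays on $h$ until $v'$ has moved to $e$, and it is back on the memory by $F^{18}(t)$. Allowing one round for the converters gives the stated bounds.

It remains to find a pulse. Take a group whose lanes all leave the synchronizer in one step, which is a turn of agent 0. Let $(i,j,k,l)$ be the order in which the egoists first appear after this step, and consider the race of the group for this permutation. The link $x$ has just left $u$. At the first turn of $i$, the link $x'$ leaves. At the first turn of $j$, the site is empty and $v$ enters it. At the first turn of $k$, the block $q$ enters $u$, and *in the same step* $v'$ takes the vacant memory. So $v$ moves to $h$ at its next turn.

In a deactivation wave $v$ stays on the memory by Lemma 4(b). The blocks $q,q'$ leave $u$ once, and $v'$ returns to $o$ after $e$ has become inactive. ∎

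**Mirror images.** During a pulse a writer is present, whereas a latch reacts to an absent writer. We resolve this by matroid duality.

The *mirror image* of a construction replaces each egoistic block $(E',r)$ by $(E',|E'|-r)$, and the choice of every block by its complement. On an outlet, site or memory shared by $\nu$ blocks, the egoists' price $\pi(k)$ becomes $-\pi(\nu-1-k)$. This is linear with the same slope. Plain ports are invariant under this operation. All comparisons made by an egoistic block are reversed, so it makes exactly the complementary choices. A port now counts as active if its writer is present.

The altruist's links work as before, since they read plain ports and all prices remain bounded by 20 times the size. Her prices on a mirrored outlet shared by two blocks are $-1-\delta$ and $\beta-\delta$ times its size. So she can read this outlet like a port. We replace each converter by a link of the altruist to a plain port below the outlet, without a permanent user.

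With this replacement all statements above hold for mirror images. A side port read by a latch of the opposite orientation is active, from the point of view of that latch, exactly during its pulses.

*Proof of Theorem 5.* Take a program. Directly after each rule $R$ insert a rule $R'$ guarded by a new flag $y_R$. The rule $R'$ takes over the instructions of $R$, while $R$ only clears and then sets $y_R$. This preserves our requirements on programs. We build a *network* for each rule, and mirror the networks of the new rules. Each instruction then addresses a flag that occurs only in guards of the opposite orientation. We describe an unmirrored network.

*Guards.* For each flag of its guard the network has $\ell+1$ latches, with setters owned by agent 1 and resetters by agent 2. The fallback of each resetter has a converter. The resulting ports are the inputs of a *guard block* of agent 1, whose rank is its number of inputs.

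Like a sorter, the guard block has $\ell$ outputs, followed by links of agents $2,3,4,0$. It also contains as many private outlets as it has inputs. These are below the inputs, and the outputs are below them. So if $\iota$ inputs are inactive, the block takes $\min(\iota,\ell)$ outputs. All lanes are inactive as long as $\iota\ge\ell$. By the argument for sorters, a monotone change of $\iota$ from $\ell+1$ to 0 emits an activation wave, and the reverse change emits a deactivation wave.

*Instructions.* For each instruction of the rule in turn, the lanes pass through wires of length $\Delta$, chosen below, and then through a *core*. The core has one bank for every latch of the addressed flag, and the $\ell+1$ latches of one guard block get consecutive banks. The side ports of a bank are inputs of the setter of its latch if the instruction is "set", and of the resetter if it is "clear".

Between consecutive banks we place wires of length 25 and a 25-synchronizer. By Lemmas 6 and 7, consecutive banks start at least 25 and at most $K$ rounds apart, for an absolute constant $K$. The first bank is preceded by a $W$-synchronizer, where $W=(\ell+1)K$.

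*Sizes and initial state.* We assign decreasing sizes network by network in the order of the rules. Within a network we start with the fallbacks of the resetters at its guard and follow the lanes, keeping the prescribed equalities and orders inside the gadgets. The fallbacks of the setters at the guards come last of all. By (∗), the inputs of a resetter at a guard lie in earlier networks, so all requirements on sizes are met.

All sizes are at least $\varepsilon^m$, and no agent owns two blocks with a common resource. Initially all networks are at rest and all latches are clear, except that the latches of $\mathit{start}$ are set. This emits the first wave within two rounds.

*One instruction.* Suppose a core at rest receives an activation wave of spread at most $W$, and no other core produces pulses meanwhile. Consider one of its banks, starting at time $t$. By Lemma 7 the union of its pulses is one interval that lasts at least five rounds. During this interval the addressed latch block moves to its inputs and remains on them, and its partner takes or keeps the memory. Afterwards the block moves to its fallback. So the latch ends in the desired state. The latch, its converter, the guard block and the four links on each of its lanes are stable by $F^{22}(t)$, before the next bank starts.

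The corresponding input of the guard block changes exactly once if the state of the latch changes. Setting a set latch has no effect on this input. Clearing a clear latch activates it temporarily. In that case the other $\ell$ latches of this flag at this guard are clear and undisturbed, so $\iota\ge\ell$ throughout.

Hence a guard block emits an activation wave exactly if its guard begins to hold, and this wave has spread at most $W$. It emits a deactivation wave exactly if its guard ceases to hold. Otherwise its lanes do not change. The wave in the core leaves with spread at most $19\le W$.

*The whole run.* Choose $\Lambda\ge2$ so that all of the above is complete $\Lambda$ rounds after the first input of the core is activated. We also require that a deactivation wave returns a core to rest within $\Lambda$ rounds of its last input change. We can take $\Lambda$ linear in the largest number of banks in a core. Let $L$ be the largest number of instructions in a rule, and put
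$$\Delta=(L+1)\Lambda+1 .$$

We show by induction along the run that the cores carry out its instructions one at a time, and that waves do not interfere. Suppose the core of the current instruction starts at time $t$. The next instruction is triggered by the same wave or, at the end of a rule, by the unique new activation wave. Either wave must first cross wires of length $\Delta$. So the next core starts no earlier than $F^\Delta(t)$, when the current instruction is complete.

Now consider any wave emitted because of the current instruction. It has passed the $j$-th core of its network and left it stable within $\Lambda+j(\Delta+\Lambda)$ rounds after $t$. The next wave in that network is caused by a later instruction. It reaches the $j$-th core at least $(j+1)\Delta$ rounds after $t$. The difference is $\Delta-(j+1)\Lambda\ge1$ for $0\le j\le L$, where $j=0$ stands for the guard. Thus each wave meets only stable cores, and successive waves enter every wire at least one round apart. This completes the induction.

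For every schedule, then, the game executes the program. Different instructions cause moves in disjoint time intervals, and in the final state the latches show the final values of the flags.

For the programs of Lemma 3(a), the numbers $L$, $\Lambda$ and $\Delta$ are constants. So $m=O(r)$, which proves (a). For Lemma 3(b) the construction takes polynomial time. The given flag is set at the end exactly if agent 2 ends on the memory of a fixed one of its latches. This proves hardness in (b). Membership follows by guessing a sequence step by step and applying Savitch's theorem. ∎

Only the difference between the altruism levels matters for this result.

**Corollary 8.** *Let $B\subseteq[0,1]$ be a nonempty set of rational levels, and consider matroid games with linear delays and levels in $B$. If $|B|=1$, all best-response sequences are polynomially bounded. Otherwise both parts of Theorem 5 hold with five agents whose levels lie in $B$.*

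*Proof.* The first case is Corollary 2. For $\alpha<\alpha'$ in $B$, apply Theorem 5 with $1+\beta=(1+\alpha')/(1+\alpha)$. Give level $\alpha$ to the egoists and level $\alpha'$ to the altruist. Keep each $p_e$ and divide each $a_e$ by $1+\alpha$. By Observation 1 no price changes. ∎

## 5 Singleton Congestion Games

Theorem 5 cannot hold for singleton games, because a short best-response sequence to an equilibrium always exists there [8]. We show that agents who move in random order can be very unlikely to find one.

**Theorem 9.** *Fix a rational $\beta\in(0,1]$. There are a constant $\alpha>0$ and an infinite family of singleton games with $n$ agents, linear delays and levels in $\{0,\beta\}$, with the following property. From a given state, the random best-response dynamics take at least $2^{n^\alpha}$ steps with probability at least $1-2^{-n^\alpha}$.*

*For singleton games with linear delays and these levels, it is PSPACE-hard to distinguish whether a given agent ends on a given resource with probability at least $2/3$ or at most $1/3$.*

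Every block now has rank one and is an agent of its own. Converters are altruists, and all other agents are egoists. We give the agents independent Poisson clocks of rate 1, and an agent plays a best response when her clock rings. The resulting sequence of moves is the random dynamics.

Let $N$ be an upper bound on the size of the program, which we take sufficiently large, and let $\lambda=N^2$. An event is *likely* if it fails with probability $e^{-\Omega(\lambda)}$. A wire is now any chain of links, and a signal crosses each link in an independent exponential time of mean 1. We use only two lanes. In place of synchronizers we use a gadget that tends to delay whichever signal is ahead.

**Stages.** A *stage* starts with a junction whose links read the two lanes. From the converter ports of $g$ and $g'$, links lead to plain ports $e$ and $e'$, with $e$ below $e'$. Two agents
$$z=\{e,e',f\}\qquad\text{and}\qquad z'=\{e,f'\}$$
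write plain ports $f,f'$ below $e$. Here $e$ exceptionally has two readers. The port $f$ is followed by a wire of 100 links. The end of this wire and $f'$ are the outputs of the stage.

Agent $z$ chooses $e'$ if no one else is there, otherwise $e$ if no one else is there, and otherwise $f$. Agent $z'$ chooses $e$ exactly if no one else is there. In an activation wave each of them therefore leaves her output once, and they end on $e'$ and $e$, respectively. The number of active ports among $f,f'$ never exceeds the number of active inputs, and the two numbers agree whenever the agents up to $z,z'$ are happy. In a deactivation wave $e$ is never empty, and $z,z'$ each return once.

Consider a chain of stages at rest. Either its sites have no visitor, or all of them are inputs of the same block of a set or clear latch, which is otherwise undisturbed. The *skew* of an activation wave is the time between its two signals.

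**Lemma 10.** *There is a constant $C$ with the following property. Let an activation wave of skew at most $w$, where $w\ge\lambda$, enter a chain of $Cw$ stages. Then it is likely to leave within time $O(w)$ with skew at most $\lambda$. If the visitor is a setter, the latch is likely to end set. If it is a resetter, the latch is likely to end clear.*

*Proof.* By Lemma 4(a), a visit begins after the second signal has entered its stage and ends before that signal leaves. Hence visits do not overlap. If the partner is on the memory when a visit ends, the visitor moves to her fallback. The latch is then in the desired state, and later visits preserve it. Otherwise the visitor returns to the memory and nothing has changed.

Both latch agents are happy unless a site is empty or being visited. By memorylessness we may give them fresh clocks in each stage. The stages then use independent randomness.

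Fix a stage with input skew $\sigma$ and output skew $\sigma'$. Before the final wire there are at most 14 moves, including those of the latch. Let $X$ be the total time during which one of these agents is unhappy on account of this stage. Then $X$ is dominated by a sum of 14 unit exponentials. The $j$-th activation among $f,f'$ follows the $j$-th input by at most $X$, for $j=1,2$. Let $Y$ be the independent time spent on the wire, which has mean 100. Then
$$|\sigma'-\sigma|\le X+Y .$$

As $\sigma\to\infty$, the first signal reaches $f$ or $f'$ before the second one enters with probability tending to 1. A lone signal reaches $e'$ with probability $1/2$, and then it goes to $f$. Otherwise it reaches $e$, and then it goes to $f$ with probability $1/2$. So it takes the long wire with probability $3/4$, and
$$\limsup_{\sigma\to\infty}\mathbb E[\sigma'-\sigma]\le14-\tfrac34\cdot100+\tfrac14\cdot100<0 .$$
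The tail of $X+Y$ is exponential, uniformly in $\sigma$. A second-order expansion thus gives positive constants $\gamma$, $\sigma^*$, $M$ and $\rho<1$ with
$$\mathbb E\,e^{\gamma\sigma'}\le\rho\,e^{\gamma\sigma}\quad(\sigma>\sigma^*),\qquad\qquad\mathbb E\,e^{\gamma\sigma'}\le M\quad(\sigma\le\sigma^*).$$

After $J=Cw$ stages the skew $\sigma_J$ satisfies $\mathbb E\,e^{\gamma\sigma_J}\le\rho^Je^{\gamma w}+M/(1-\rho)$, which is $O(1)$ for large $C$. By Markov's inequality $\sigma_J\le\lambda$ is likely. The time bound follows from a Chernoff bound for the sum of the variables $X+Y$.

Call a stage *successful* if $q,q'$ do not ring between the two input times, and the next four rings among $x,x',q,q'$ and the latch agents are those of $x$, $x'$, the visitor and her partner, in this order. A success puts the latch in the desired state. For $\sigma\le\sigma^*$ it has probability at least $\kappa=6^{-4}e^{-2\sigma^*}$.

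Let $A=2M/\kappa$. Let $V=e^{\gamma\sigma}+A$ until the first success, and $V=0$ afterwards. If $\sigma>\sigma^*$, one stage multiplies $V$ in expectation by at most $(\rho+A)/(1+A)<1$. If $\sigma\le\sigma^*$, the new expectation is at most $M+(1-\kappa)A\le(1-\kappa/2)V$. So the probability of no success in $J$ stages is at most $(e^{\gamma w}+A)e^{-\Omega(J)}$. This is $e^{-\Omega(\lambda)}$ for large $C$. ∎

**Filters.** A resetter that makes several visits leaves her fallback repeatedly. We remove these spurious signals with a *filter* of length $D=\lambda^2$. It consists of filter resources $e_0,\dots,e_{D-1}$ and a plain port $e_D$, each below the previous one. A link writes to $e_0$, and for each $i=1,\dots,D$ there are two agents with the block $\{e_{i-1},e_i\}$.

Let $y_i$ be the number of agents of the $i$-th pair on $e_i$, and let $y_0$ indicate whether the link is on $e_0$. At rest all $y_i$ equal 1. The output is active if $y_D=0$.

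**Lemma 11.** *Suppose a filter starts with all $y_i$ equal. A single change of $y_0$ is passed on, and this is likely to take time $O(D)$. If $y_0$ changes arbitrarily for time $O(\lambda)$ and then stays 1, it is likely that the output never switches to active and that the filter is at rest after time $O(D)$.*

*Proof.* An agent of the $i$-th pair chooses $e_{i-1}$ exactly if at most one other agent is there, and the load of $e_{i-1}$ is $y_{i-1}+2-y_i$. So $y_i$ stays in $\{0,1\}$ and copies $y_{i-1}$. It changes from 1 to 0 at rate 1, and from 0 to 1 at rate 2. This gives the first claim.

In the second situation, all $y_i$ equal 1 for good after time $O(\lambda)$ plus a sum of $D$ exponentials of rate 2. This is likely to be less than $3D/4$. On the other hand, the first switch of $y_i$ to 0 must be preceded by a switch of $y_{i-1}$ to 0. So the time of the first such switch of $y_D$ dominates a sum of $D$ exponentials of rate 1. This is likely to exceed $3D/4$, and then the switch never occurs. ∎

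*Proof of Theorem 9.* We build a network with two lanes for each rule; no mirror images are needed. Each lane has one latch for every flag of the guard. The resetters of a lane share one fallback, which is followed by a converter, a link and a filter. In a stable state the lane is therefore active exactly if all its latches are set.

For each instruction the lanes pass through wires of $\Delta=\lambda^5$ links and then through a core. The core starts with $C\lambda^3$ stages without visitors. For each latch of the addressed flag it continues with $C\lambda$ stages whose sites are inputs of the setter or the resetter, as the instruction requires. Sizes and the initial state are chosen as in Section 4, using (∗). The game has size polynomial in $N$.

Suppose a core at rest receives an activation wave of skew at most $\lambda^3$. By Lemma 10 it is likely to put all addressed latches in the desired state, to finish in time $O(\lambda^3)$, and to pass on the wave with skew at most $\lambda$. Each latch is disturbed only for time $O(\lambda)$.

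A "set" instruction makes a resetter leave her fallback at most once. After a "clear" instruction the resetter is on her fallback. By Lemma 11 it is thus likely that a network emits an activation wave exactly if its guard begins to hold, a deactivation wave exactly if its guard ceases to hold, and nothing otherwise. An emitted wave has skew $O(N\lambda+D)=O(\lambda^2)$. Deactivation waves cause no visits, by Lemma 4(b), and are likely to cross a core in time $O(\lambda^3)$ after their last input change.

By a Chernoff bound, a signal is likely to cross the first $i$ links of a long wire in time $i\pm\lambda^3/4$, simultaneously for all $i\le\Delta$. So every activation wave enters every core with skew at most $\lambda^3$. Consecutive instructions start $\Delta\pm O(\lambda^3)$ apart and do not overlap.

A wave reaches each point of its network within $O(N\lambda^3)$ of its nominal time, which is its emission time plus the number of long-wire links before that point. Successive waves in one network are emitted at least $\Delta-O(\lambda^3)$ apart. Since $N\lambda^3=o(\Delta)$, they never meet, and each finds every core stable.

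By induction along the run, the game executes the program as long as all these likely events occur. The run has at most $N2^N$ instructions, and each involves polynomially many events. So the total failure probability is $2^N\,\mathrm{poly}(N)\,e^{-\Omega(N^2)}\le2^{-N}$. The two claims now follow from the two parts of Lemma 3. ∎

## 6 Conclusions

With linear delays, altruism preserves the potential of a matroid congestion game and the efficient computation of equilibria. We have shown that it destroys fast convergence. One slightly altruistic agent among five suffices to make best responses carry out an arbitrary polynomial-space computation under every order of play. Since short better-response sequences exist [3], this also separates best from better responses exponentially. In singleton games the same computations are carried out with high probability under a random order.

Our games have exponentially large coefficients, which is unavoidable because the potential gives a pseudopolynomial bound. They also have asymmetric strategy spaces and offsets $b_e>0$, and we do not know whether either is necessary. It remains open whether Theorem 5 holds with fewer than five agents, and whether Theorem 9 holds with a single altruist.
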